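\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,a4wide}
\usepackage{hyperref}

\def\onto{\twoheadrightarrow}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\GL{\mathrm{GL}}
\def\lk{\mathrm{lk}}
\def\Ind{\mathrm{Ind}}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lifting braid groups of reflection subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The braid group $B_0$ of a reflection subgroup $W_0$ of a finite complex reflection group $W$ is a quotient of the preimage of $W_0$ in the braid group of $W$. We determine exactly when this quotient map splits, for all finite Coxeter groups and for all complex reflection groups of rank two. For arbitrary $W$ and full $W_0$, we prove that a splitting which preserves braided reflections exists if and only if $W_0$ is parabolic. In the Coxeter case we also prove that the parabolic subgroups are the only reflection subgroups whose inclusion deforms to a homomorphism of Hecke algebras.
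\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $W$ be a finite complex reflection group, with braid group $B$ and projection $\pi:B\onto W$. A reflection subgroup $W_0$ of $W$ has a braid group $B_0$ of its own. Forgetting the hyperplanes which do not belong to $W_0$ gives a short exact sequence
\begin{equation}\label{eq:ses}
1\to K_0\to \pi^{-1}(W_0)\to B_0\to 1 .
\end{equation}
We say that $W_0$ \emph{lifts in} $W$ if this sequence splits, so that $B_0$ can be realized inside $B$.

Brou\'e, Malle and Rouquier~\cite{BMR} proved that parabolic subgroups lift. The resulting subgroups of $B$ underlie parabolic induction for Hecke algebras, and their structure is studied in~\cite{GMM}. For other reflection subgroups one has to work with $B_0$ as a subquotient. This is how Gobet, Henderson and Marin~\cite{GHM} proceed in their study of the braid group and Hecke algebra of $N_W(W_0)$. They point out in~\cite[Section~2]{GHM} that~\eqref{eq:ses} need not split. Our purpose is to decide when it does. The question is a reflection group counterpart of the section problems for configuration spaces considered in~\cite{CHEN}.

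For finite Coxeter groups we obtain a complete answer, Theorem~\ref{thm:main}. The factors of $W_0$ of rank one play no role. After discarding them and passing to an irreducible factor of the parabolic closure, the only proper reflection subgroups which lift are
\[
\mathrm{B}_{k_1}\times\dots\times \mathrm{B}_{k_r}<\mathrm{B}_n,\qquad
\mathrm{B}_2\times \mathrm{B}_2<\mathrm{F}_4,\qquad
\mathrm{I}_2(m)<\mathrm{I}_2(pm)\ \text{ with $m$ even or $p$ odd}.
\]
No condition is imposed here on the images of the generators of $B_0$.

In Section~\ref{sec:constructions} we construct the splittings. In Section~\ref{sec:monomials} we develop an obstruction which is valid for all complex reflection groups. A splitting replaces each reflecting hyperplane of $W$ by a Laurent monomial in the linear forms of $W_0$, and we constrain the degree, the support and the symmetry of these monomials. This settles the question in rank two (Theorem~\ref{thm:rank2}). In every rank, it shows that a full reflection subgroup has a splitting which preserves braided reflections only if it is parabolic (Theorem~\ref{thm:braided}). The classification is carried out in Section~\ref{sec:coxeter}. In Section~\ref{sec:hecke} we treat the parallel question for Iwahori--Hecke algebras, where no exceptions remain (Theorem~\ref{thm:hecke}).

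Two problems are not solved here. We do not classify the subgroups which lift when $W$ is a non-real group of rank at least three. Nor do we prove Marin's conjecture~\cite{MARIN} that complex braid groups are linear, which is a main reason for wanting to embed one such group in another. On that conjecture our contribution is only negative: the braid group of $G(e,e,n)$, $n\geq3$, cannot inherit linearity from that of $G(e,1,n)$ through a splitting, even one defined on a subgroup of finite index (Example~\ref{ex:een}).

\section{Definitions and preliminaries}\label{sec:prelim}

Let $V$ be a finite-dimensional complex vector space and $W<\GL(V)$ a finite reflection group. We fix a $W$-invariant Hermitian inner product. Let $\A$ be the set of reflecting hyperplanes and $X$ the complement of their union, and put $P=\pi_1(X)$ and $B=\pi_1(X/W)$. As in~\cite{GHM}, the corresponding objects for a reflection subgroup $W_i$ are written $\A_i$, $X^i$, $P_i$ and $B_i$. Upright letters are reserved for Coxeter types.

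The surjection in~\eqref{eq:ses} is the map
\[
p_0:\pi^{-1}(W_0)=\pi_1(X/W_0)\onto\pi_1(X^0/W_0)=B_0
\]
induced by $X\subseteq X^0$. It commutes with the projections to $W_0$, so a splitting sends $P_0$ into $P$. The existence of a splitting does not depend on the base-point, which we omit.

The \emph{parabolic closure} of $W_0$ is the pointwise stabilizer in $W$ of the fixed space $V^{W_0}$. By Steinberg's theorem it is a reflection group, of the same rank as $W_0$. The subgroup $W_0$ is \emph{full} if every reflection of $W$ with hyperplane in $\A_0$ belongs to $W_0$. This is automatic for Coxeter groups.

For $H\in\A$, choose a linear form $\alpha_H$ of norm one with kernel $H$, and set
\[
\omega_H=\frac{1}{2\pi\sqrt{-1}}\dlog\alpha_H,\qquad \lk_H(\gamma)=\int_\gamma\omega_H\quad(\gamma\in P).
\]
We use the following classical facts.
\begin{itemize}
\item The homomorphisms $\lk_H$ form a basis of $\mathrm{Hom}(P,\Z)$, dual to the classes of the meridians, and the meridians generate $P$; see~\cite{BMR}.
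\item The algebra of differential forms generated by the $\omega_H$ maps isomorphically onto $H^*(X,\C)$; see Brieskorn~\cite{BRIESKORN}.
\item The space $X$ is aspherical. This is due to Deligne~\cite{DELIGNE} for Coxeter groups, and the general case was completed by Bessis~\cite{BESSIS}.
\item A parabolic subgroup lifts, by a splitting which sends braided reflections to braided reflections; see~\cite[Section 2D]{BMR}.
\end{itemize}

\begin{lemma}\label{lem:reduction}
Let $W_0$ be a reflection subgroup of $W$.
\begin{enumerate}
\item Let $W_1$ be a reflection subgroup containing $W_0$. If $W_0$ lifts in $W$, then it lifts in $W_1$. The converse holds if $W_1$ is parabolic.
\item If $W_0$ lifts in $W$, then so does every parabolic subgroup of $W_0$.
\item $W_0$ lifts in $W$ if and only if $W_0\cap U$ lifts in $U$ for every irreducible factor $U$ of its parabolic closure.
\end{enumerate}
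\end{lemma}

\begin{proof}
The map $p_0$ is the composition
\[
\pi_1(X/W_0)\to\pi_1(X^1/W_0)\to\pi_1(X^0/W_0).
\]
If it splits, so does the second arrow. If $W_1$ is parabolic, then a splitting of $p_1$ restricts to a splitting of the first arrow. This proves (1).

Let $W_2$ be parabolic in $W_0$. A splitting of $p_0$ restricts to a splitting of $\pi_1(X/W_2)\to\pi_1(X^0/W_2)$, and $\pi_1(X^0/W_2)\to B_2$ splits as well. This proves (2).

For (3), we may assume by (1) that $W$ is the parabolic closure of $W_0$. Then $W_0$ is the product of the groups $W_0\cap U$, and $p_0$ is the product of the corresponding maps. So it splits if they all do. The converse follows from (2) and (1).
\end{proof}

\section{Two constructions of splittings}\label{sec:constructions}

\subsection{Separating scales}

The first construction places different factors of $W_0$ at very different distances from the origin.

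\begin{lemma}\label{lem:scales}
Suppose that $V=V'\oplus V''$ is an orthogonal decomposition and that $W_0=W'\times W''$, where $W'$ acts trivially on $V''$ and $W''\neq1$ acts trivially on $V'$. Assume that
\begin{enumerate}
\item $W'$ lifts in $W$;
\item for every $H\in\A$ not containing $V''$, the intersection $H\cap V''$ is a reflecting hyperplane of $W''$ in $V''$.
\end{enumerate}
Then $W_0$ lifts in $W$.
\end{lemma}

\begin{proof}
Write $X^0=Y'\times Y''$, where $Y'\subseteq V'$ and $Y''\subseteq V''$ are the hyperplane complements of $W'$ and $W''$. Let $W_1$ be the pointwise stabilizer of $V''$ in $W$. It contains $W'$, and its hyperplane complement $X'$ in $V'$ is contained in $Y'$. For $(x,y)\in X'\times Y''$ put
\[
\varepsilon(x,y)=\frac{\min\{|\alpha_H(y)|\,;\,H\in\A,\ H\not\supseteq V''\}}{1+\|x\|},\qquad j(x,y)=\varepsilon(x,y)\,x+y .
\]
The function $\varepsilon$ is continuous and $W_0$-invariant, and it is positive by (2). If $H\supseteq V''$, then $\alpha_H(j(x,y))=\varepsilon\,\alpha_H(x)\neq0$. Otherwise $|\alpha_H(\varepsilon x)|<|\alpha_H(y)|$. Hence $j$ is a $W_0$-equivariant map from $X'\times Y''$ to $X$.

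As a map to $X^0$, it is equivariantly homotopic to the inclusion, by moving $\varepsilon$ linearly to $1$. Therefore
\[
\pi_1(X'/W')\times\pi_1(Y''/W'')\to\pi_1(Y'/W')\times\pi_1(Y''/W'')=B_0
\]
factors through $p_0$. This homomorphism splits, because $W'$ lifts in $W_1$ by Lemma~\ref{lem:reduction}(1). Hence $p_0$ splits.
\end{proof}

Let $W_0^\flat$ denote the product of the irreducible factors of $W_0$ of rank at least two.

\begin{corollary}\label{cor:rankone}
$W_0$ lifts in $W$ if and only if $W_0^\flat$ does.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{lem:reduction}(2). For the other, add the factors of rank one in turn, using Lemma~\ref{lem:scales} with $V''$ a line. Condition (2) is then automatic.
\end{proof}

For instance, the non-parabolic subgroups $4\mathrm{A}_1<\mathrm{D}_4$ and $\mathrm{E}_7\times\mathrm{A}_1<\mathrm{E}_8$ lift.

\begin{example}\label{ex:typeB}
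The arrangement of type $\mathrm{B}_n$ cuts out the arrangement of type $\mathrm{B}_k$ on a coordinate subspace of dimension $k$. By Lemma~\ref{lem:scales} and induction on $r$, the block subgroup $\mathrm{B}_{k_1}\times\dots\times\mathrm{B}_{k_r}$ lifts in $\mathrm{B}_n$. For $r=2$ this can also be read off from the braid relations checked in~\cite[Section 5]{GHM}.
\end{example}

\begin{example}\label{ex:F4}
The hyperplanes of $\mathrm{F}_4$ are defined by the forms $x_i$, $x_i\pm x_j$ and $x_1\pm x_2\pm x_3\pm x_4$. Let $W'$ and $W''$ be the subgroups of type $\mathrm{B}_2$ acting on $(x_1,x_2)$ and on $(x_3,x_4)$. Then $W'$ is parabolic, and on the plane $x_1=x_2=0$ each of the above forms restricts to a multiple of $x_3$, $x_4$ or $x_3\pm x_4$. So $W'\times W''$ lifts.

Every reflection subgroup of type $\mathrm{B}_2\times\mathrm{B}_2$ is conjugate to this one. Indeed, its first factor is parabolic, hence conjugate to $W'$, and the roots orthogonal to those of $W'$ are exactly the roots of $W''$.
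\end{example}

\subsection{Slits in the projective line}

\begin{lemma}\label{lem:slits}
Suppose that $\dim V=2$, that $W_0\neq1$, and that no line in $\A\setminus\A_0$ is stable under a non-scalar element of $W_0$. Then $W_0$ lifts in $W$.
\end{lemma}

\begin{proof}
Regard $\A$ as a finite subset of $\mathbb{P}(V)$. By assumption, the covering of spheres $\mathbb{P}(V)\to\mathbb{P}(V)/W_0$ is unbranched over the image of $\A\setminus\A_0$. Join the points of this image to one point of the image of $\A_0$ by simple arcs. Choose the arcs to be disjoint apart from their common end, with interiors avoiding the branch points and the image of $\A$.

The preimage of these arcs is a disjoint union of star-shaped trees. Each tree contains exactly one point of $\A_0$, and together they cover $\A\setminus\A_0$. Removing them from $\mathbb{P}(V)\setminus\A_0$ does not change the homotopy type. The preimage in $V\setminus\{0\}$ of what remains is therefore a $W_0$-stable open set $X^*\subseteq X$ whose inclusion in $X^0$ is a homotopy equivalence. The resulting isomorphism $\pi_1(X^*/W_0)\to B_0$ factors through $p_0$.
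\end{proof}

\section{The monomials attached to a splitting}\label{sec:monomials}

\subsection{Degree, support and symmetry}

Let $s:P_0\to P$ be a splitting of $P\onto P_0$. For $H\in\A$ there are unique integers $n_{HK}$ such that
\[
\lk_H\circ s=\sum_{K\in\A_0}n_{HK}\,\lk_K .
\]
We record them in the rational function
\[
f_H=\prod_{K\in\A_0}\alpha_K^{\,n_{HK}},
\]
which has neither zeros nor poles on $X^0$. For $K\in\A_0$ we have $f_K=\alpha_K$, since $\lk_K$ factors through $P\onto P_0$.

Call a subspace of $V^*$ an \emph{$\A_0$-subspace} if it is spanned by forms $\alpha_K$ with $K\in\A_0$. The form $\alpha_H$ lies in some $\A_0$-subspace if and only if $H\supseteq V^{W_0}$.

\begin{proposition}\label{prop:monomial}
Let $H\in\A$.
\begin{enumerate}
\item If $\alpha_H$ lies in an $\A_0$-subspace $E$, then $f_H$ is homogeneous of degree one, and $\alpha_K\in E$ whenever $n_{HK}\neq0$.
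\item If $s$ extends to a splitting of~\eqref{eq:ses}, then $\alpha_H/f_H$ is invariant under every $w\in W_0$ such that $w(H)=H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $X$ is aspherical, $s$ is induced by a continuous map $g:X^0\to X$. In cohomology, $g^*[\dlog\alpha_H]=[\dlog f_H]$, and $g^*[\dlog\alpha_K]=[\dlog\alpha_K]$ for $K\in\A_0$.

Choose a basis $x_1,\dots,x_r$ of $E$ consisting of forms $\alpha_K$ with $K\in\A_0$, and extend it to a basis $x_1,\dots,x_n$ of $V^*$. As $\alpha_H\in E$, some linear combination of the functions $x_1/\alpha_H,\dots,x_r/\alpha_H$ is equal to $1$. Their logarithmic differentials are therefore linearly dependent at every point of $X$, that is,
\[
\bigwedge_{i=1}^r(\dlog x_i-\dlog\alpha_H)=0 .
\]
Applying $g^*$ gives
\begin{equation}\label{eq:wedge}
\bigwedge_{i=1}^r(\dlog x_i-\dlog f_H)=0
\end{equation}
in $H^r(X^0,\C)$. By Brieskorn's theorem, \eqref{eq:wedge} also holds as an identity of differential forms.

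Write $\dlog f_H=\sum_{j=1}^n a_j\dlog x_j$, where $a_j=x_j\,\partial_jf_H/f_H$. For $j>r$, the coefficient of $\dlog x_j\wedge\dlog x_2\wedge\dots\wedge\dlog x_r$ in~\eqref{eq:wedge} is $-a_j$. So $f_H$ is a function of $x_1,\dots,x_r$ only, and by unique factorization all its linear factors lie in $E$. The coefficient of $\dlog x_1\wedge\dots\wedge\dlog x_r$ is $1-a_1-\dots-a_r$. By Euler's identity, $f_H$ has degree one.

(2) Choose $b\in B_0$ with image $w$. Conjugation by $s(b)$ fixes $\lk_H$, so conjugation by $b$ fixes $\lk_H\circ s$. Thus $n_{H,w(K)}=n_{HK}$ for all $K$. It follows that $u=\alpha_H/f_H$ satisfies $u\circ w=\lambda u$ for a constant $\lambda$, and that $\dlog u$ is $w$-invariant.

Represent $s(b)$ by a path $\gamma$ in $X$ from a point $x$ to $w(x)$, and let $N$ be the order of $w$. Then $s(b^N)\in P$ is represented by the concatenation of $N$ translates of $\gamma$. Hence
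\[
\frac{N}{2\pi\sqrt{-1}}\int_\gamma\dlog u=\lk_H(s(b^N))-\sum_{K\in\A_0}n_{HK}\,\lk_K(b^N)=0,
\]
and $\lambda=u(w(x))/u(x)=\exp\int_\gamma\dlog u=1$.
\end{proof}

The use of asphericity to draw linear-algebraic conclusions about an arrangement goes back to Falk and Randell~\cite{FR}. The argument for (2) is close to Beck's study~\cite{BECK} of hyperplane stabilizers and of the group $B/[P,P]$.

\begin{corollary}\label{cor:tests}
Suppose that $W_0$ lifts in $W$, and let $H\in\A$ contain $V^{W_0}$.
\begin{enumerate}
\item There is $K\in\A_0$ such that every $\A_0$-subspace containing $\alpha_H$ also contains $\alpha_K$.
\item If $w\in W_0$ stabilizes $H$ and has an eigenvector in $X^0$ with eigenvalue $\zeta$, then $\alpha_H\circ w=\zeta\,\alpha_H$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $f_H$ has degree one, so some $n_{HK}$ is nonzero, and this $K$ satisfies (1).

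For (2), write $\alpha_H\circ w=\mu\,\alpha_H$. Then $f_H\circ w=\mu f_H$ by Proposition~\ref{prop:monomial}(2). At the eigenvector $x$ we get $\mu f_H(x)=f_H(\zeta x)=\zeta f_H(x)$, and $f_H(x)$ is finite and nonzero.
\end{proof}

\begin{remark}\label{rem:virtual}
For Corollary~\ref{cor:tests}(1) it is enough that $P\onto P_0$ split over a subgroup of finite index. In that case $g$ is defined on a finite covering $Y$ of $X^0$, and~\eqref{eq:wedge} holds in $H^r(Y,\C)$ with $\eta=g^*[\dlog\alpha_H]$ in place of $\dlog f_H$. This equation is affine-linear in $\eta$, with coefficients pulled back from $X^0$. So it remains true on $X^0$ when $\eta$ is replaced by its transfer divided by the degree of the covering. The rest of the proof applies with rational exponents $n_{HK}$.
\end{remark}

\subsection{Consequences for complex reflection groups}

\begin{theorem}\label{thm:braided}
Let $W_0$ be a full reflection subgroup of a finite complex reflection group $W$. The following are equivalent:
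\begin{enumerate}
\item $W_0$ is parabolic;
\item \eqref{eq:ses} has a splitting which sends braided reflections to braided reflections;
\item $P\onto P_0$ has a splitting $s$ such that $\lk_H\circ s=0$ for all $H\in\A\setminus\A_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We recalled in Section~\ref{sec:prelim} that (1) implies (2). A splitting as in (2) sends a meridian around $K\in\A_0$ to a meridian around $K$, so (2) implies (3).

Assume (3). Then $f_H=1$ for every $H\notin\A_0$. By Proposition~\ref{prop:monomial}(1), no such $H$ contains $V^{W_0}$. So $W_0$ has the same reflecting hyperplanes as its parabolic closure. Since $W_0$ is full, the two groups are equal.
\end{proof}

\begin{theorem}\label{thm:rank2}
Suppose that $\dim V=2$ and that $W_0$ has rank two. Then $W_0$ lifts in $W$ if and only if no line in $\A\setminus\A_0$ is stable under a non-scalar element of $W_0$.
\end{theorem}

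\begin{proof}
One direction is Lemma~\ref{lem:slits}. Conversely, suppose that $W_0$ lifts and that $w\in W_0$ stabilizes $H\in\A\setminus\A_0$. The nonzero vectors of $H$ are eigenvectors of $w$ lying in $X^0$. By Corollary~\ref{cor:tests}(2), $w$ has the same eigenvalue on $H$ and on $V/H$. As $w$ has finite order, it is a scalar.
\end{proof}

Subgroups of rank one always lift by Corollary~\ref{cor:rankone}, so this settles the case $\dim V=2$.

\begin{example}\label{ex:dihedral}
Consider $\mathrm{I}_2(m)<\mathrm{I}_2(pm)$. A non-scalar rotation stabilizes no real line, and a reflection stabilizes only its mirror and its root line. The root lines of $\mathrm{I}_2(m)$ are mirrors of $\mathrm{I}_2(m)$ exactly when $m$ is even, and mirrors of $\mathrm{I}_2(pm)$ exactly when $pm$ is even. So $\mathrm{I}_2(m)$ lifts if and only if $m$ is even or $p$ is odd.
\end{example}

\begin{example}\label{ex:een}
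Let $W_0=G(e,e,n)$ and $W=G(e,1,n)$, with $e\geq2$ and $n\geq3$. Both $\langle x_1,x_2\rangle$ and $\langle x_1,x_3\rangle$ are $\A_0$-subspaces. Their intersection $\langle x_1\rangle$ contains the form of a hyperplane of $W$, but no form of a hyperplane of $W_0$. By Remark~\ref{rem:virtual}, $P\onto P_0$ does not split over any subgroup of finite index.
\end{example}

\section{Reflection subgroups of Coxeter groups}\label{sec:coxeter}

From now on $W$ is a finite Coxeter group, and we identify each $\alpha_H$ with a multiple of the corresponding root. For an element $w$ of a finite Coxeter group, the image of $w-1$ is spanned by roots of that group. This follows from Steinberg's theorem applied to $V^w$.

\begin{lemma}\label{lem:real}
Suppose that $V^{W_0}=0$ and that $W_0$ lifts in $W$.
\begin{enumerate}
\item The longest element of $W_0$ fixes no root of $W$.
\item If $-1\in W$, then $-1\in W_0$.
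\item If $-1\in W_0$ and $\alpha$ is a root of $W$, then some root of $W_0$ is orthogonal to all the roots of $W_0$ which lie in $\alpha^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the longest element of $W_0$ with respect to an open chamber $C$. For $x\in C$, the vector $x-w(x)$ lies in $C$ and is negated by $w$. By Corollary~\ref{cor:tests}(2), $w$ negates every root of $W$ whose line it stabilizes. This proves (1).

If $-1\in W$, then $V^w$ is the image of $(-w)-1$, so it is spanned by roots of $W$. By (1) it is zero. Hence $w=-1$, which proves (2).

Suppose that $-1\in W_0$, and let $\beta$ be a root of $W_0$. Then $\beta^\perp$ is the image of $(-s_\beta)-1$, so it is an $\A_0$-subspace. It contains $\alpha$ whenever $\beta\in\alpha^\perp$. Now (3) follows from Corollary~\ref{cor:tests}(1).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
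Let $W$ be a finite Coxeter group and $W_0$ a reflection subgroup. The sequence~\eqref{eq:ses} splits if and only if, for every irreducible factor $U$ of the parabolic closure of $W_0^\flat$, one of the following holds:
\begin{enumerate}
\item $W_0^\flat\cap U=U$;
\item $U$ has type $\mathrm{B}_n$ and $W_0^\flat\cap U$ has type $\mathrm{B}_{k_1}\times\dots\times\mathrm{B}_{k_r}$, with $k_1+\dots+k_r=n$;
\item $U$ has type $\mathrm{F}_4$ and $W_0^\flat\cap U$ has type $\mathrm{B}_2\times\mathrm{B}_2$;
\item $U$ has type $\mathrm{I}_2(pm)$ and $W_0^\flat\cap U$ has type $\mathrm{I}_2(m)$, with $m$ even or $p$ odd.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:rankone} and Lemma~\ref{lem:reduction}(3), we may assume that $W$ is irreducible, that $V^{W_0}=0$, and that $W_0$ has no factor of rank one. The dihedral groups are dealt with in Example~\ref{ex:dihedral}. The subgroups in (2) and (3) lift by Examples~\ref{ex:typeB} and~\ref{ex:F4}. It remains to suppose that $W$ has rank at least three and that $W_0\neq W$ lifts, and to show that we are in case (2) or (3).

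\emph{Type $\mathrm{A}_n$.} Every reflection subgroup is parabolic, so this case does not occur.

\emph{Types $\mathrm{B}_n$ and $\mathrm{D}_n$.} A reflection subgroup of rank $n$ is a product of groups $\mathrm{B}_k$ and $\mathrm{D}_k$ acting on the blocks of a partition of the coordinates. Since there is no factor of rank one, every block of type $\mathrm{D}_k$ has $k\geq3$.

In type $\mathrm{B}_n$, such a block would lift in $\mathrm{B}_k$ by Lemma~\ref{lem:reduction}, contrary to Example~\ref{ex:een}. So we are in case (2).

In type $\mathrm{D}_n$ there are at least two blocks, with coordinates $x_1,x_2,x_3,\dots$ and $y_1,y_2,y_3,\dots$. The root $x_1-y_1$ lies in the $\A_0$-subspaces $\langle x_1,x_2,y_1,y_2\rangle$ and $\langle x_1,x_3,y_1,y_3\rangle$. Their intersection $\langle x_1,y_1\rangle$ contains no root of $W_0$. This contradicts Corollary~\ref{cor:tests}(1).

\emph{Type $\mathrm{E}_6$.} The proper subsystems of rank six are $\mathrm{A}_5\times\mathrm{A}_1$ and $3\mathrm{A}_2$, by~\cite{DYNKIN}. So $W_0$ has type $3\mathrm{A}_2$, and its longest element is the product of the reflections in three orthogonal roots. The roots of $\mathrm{E}_6$ orthogonal to the first one, two and three of these form systems of type $\mathrm{A}_5$, $\mathrm{A}_3$ and $\mathrm{A}_1$ respectively. Thus the longest element fixes a root, contrary to Lemma~\ref{lem:real}(1).

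In the remaining types $-1\in W$. By Lemma~\ref{lem:real}(2), each irreducible factor of $W_0$ contains the element acting as $-1$ on the span of its roots. Note also that Lemma~\ref{lem:real}(3) has the following consequence:
\begin{equation}\label{eq:perp}
\text{if $\alpha$ is a root of $W$ and $\alpha^\perp$ is spanned by roots of $W_0$, then $s_\alpha\in W_0$.}
\end{equation}

\emph{Type $\mathrm{E}_7$.} The possible factors are $\mathrm{D}_4$ and $\mathrm{D}_6$, and their ranks cannot add up to seven.

\emph{Type $\mathrm{E}_8$.} The possible factors are $\mathrm{D}_4$, $\mathrm{D}_6$, $\mathrm{E}_7$ and $\mathrm{D}_8$. So $W_0$ has type $\mathrm{D}_8$ or $\mathrm{D}_4\times\mathrm{D}_4$, and each type forms a single conjugacy class~\cite{DYNKIN}. The second is contained in the first, and is excluded by Lemma~\ref{lem:reduction}(1) and the case of type $\mathrm{D}_8$. For the first, use the usual coordinates, in which the roots of $W_0$ are the $\pm x_i\pm x_j$. The root $\alpha=\frac12(x_1+\dots+x_8)$ violates~\eqref{eq:perp}.

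\emph{Type $\mathrm{F}_4$.} The possible factors are $\mathrm{B}_2$, $\mathrm{B}_3$, $\mathrm{B}_4$ and $\mathrm{D}_4$. Outside case (3), $W_0$ therefore contains a reflection subgroup of type $\mathrm{D}_4$. Its twelve reflections are conjugate, so they are all the long reflections of $W$ or all the short ones. These two classes are exchanged by an element of $\GL(V)$ which normalizes $W$, so we may assume that they are the long ones. Some short reflection is missing from $W_0$. After conjugating by $W$, its root is $\frac12(x_1+x_2+x_3+x_4)$. This again violates~\eqref{eq:perp}.

\emph{Types $\mathrm{H}_3$ and $\mathrm{H}_4$.} A product of two distinct reflections has order $2$, $3$ or $5$. Hence the possible proper factors are $\mathrm{H}_3$ and $\mathrm{D}_4$, and the only pair to consider is $\mathrm{D}_4<\mathrm{H}_4$. Choose a subgroup of type $\mathrm{A}_2$ in $W_0$. It is parabolic in $W$, since the parabolic subgroups of rank two have order $4$, $6$ or $10$. Number the simple reflections of $W$ along the diagram so that $s_1s_2$ has order $5$. Our subgroup is then conjugate to $\langle s_3,s_4\rangle$, which commutes with $s_1$. So its roots are orthogonal to some root $\alpha$ of $W$. However, no root of $\mathrm{D}_4$ is orthogonal to a subsystem of type $\mathrm{A}_2$. This contradicts Lemma~\ref{lem:real}(3).
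\end{proof}

\begin{corollary}
In an irreducible finite Coxeter group of rank at least three, an irreducible reflection subgroup lifts if and only if it is parabolic.
\end{corollary}

\begin{proof}
Subgroups of rank one are parabolic. The proper subgroups in cases (2) and (3) of Theorem~\ref{thm:main} are reducible. Case (4) with $m\geq3$ and $p\geq2$ does not occur, since all labels of the Coxeter diagram are at most $5$.
\end{proof}

\section{Hecke algebras}\label{sec:hecke}

Let $R=\C[v,v^{-1}]$, and let $\HH$ be the Iwahori--Hecke algebra of $W$ over $R$, normalized by $(T_s-1)(T_s+v^2)=0$. A chamber of $W$ lies in a unique chamber of $W_0$. This gives a simple system $S_0$ of $W_0$, and we define $\HH_0$ from $(W_0,S_0)$ in the same way. A homomorphism $\HH_0\to\HH$ need not come from a homomorphism of braid groups, so the following result requires a separate argument.

\begin{theorem}\label{thm:hecke}
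There is an $R$-algebra homomorphism $\varphi:\HH_0\to\HH$ which specializes at $v=1$ to the inclusion $\C W_0\subseteq\C W$ if and only if $W_0$ is parabolic.
\end{theorem}

We first recall the reflection representation; see~\cite[Section 8.1]{GP}. For a finite Coxeter system $(U,S_U)$, put $c_{ss}=v+v^{-1}$, and $c_{st}=-2\cos(\pi/m_{st})$ for $s\neq t$. The Hecke algebra $\HH_U$ acts on the free $R$-module with basis $(e_s)_{s\in S_U}$ by
\[
\rho_U(T_s)\,e_t=e_t-v\,c_{st}\,e_s .
\]
Each $\rho_U(T_s)$ is a pseudo-reflection with nontrivial eigenvalue $-v^2$. So the exterior powers of $\rho_U$, as representations of the braid group, are again $\HH_U$-modules. Let $\chi_U$ be the alternating sum of their characters. For every braid $b$ we have
\[
\chi_U(b)=\det(1-\rho_U(b)).
\]
The first part of the next lemma is familiar from the Brauer tree at the Coxeter number~\cite{GECK}.

\begin{lemma}\label{lem:coxeter-number}
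Let $U$ be irreducible with Coxeter number $h$, and let $\xi=\exp(\pi\sqrt{-1}/h)$.
\begin{enumerate}
\item $\chi_U$ vanishes identically at $v=\xi$.
\item If $W_0$ is a proper reflection subgroup of $U$, then $\chi_{W_0}$ does not.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix with zero diagonal and off-diagonal entries $2\cos(\pi/m_{st})$ has the eigenvalue $2\cos(\pi/h)$, by~\cite{COXETER}. So $(c_{st})$ is singular at $v=\xi$, and there $\rho_U$ has a nonzero vector fixed by all braids. This proves (1).

Let $W_j$ be an irreducible factor of $W_0$. Write $V_j$ for the span of its roots, $n_j$ for its rank, $N_j$ for its number of reflections and $h_j=2N_j/n_j$ for its Coxeter number. By Schur's lemma, the sum of the orthogonal projections onto the root lines of $W_j$ acts on $V_j$ as $h_j/2$. The same sum for $U$ acts as $h/2$. Hence $h_j\leq h$. Equality would force all the other roots of $U$ to be orthogonal to $V_j$, which is impossible since $U$ is irreducible and $W_j\neq U$. So $h_j<h$.

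Let $z$ be the square of the positive lift of the longest element of $W_0$. It is central, and the summand $\rho_{W_j}$ of $\rho_{W_0}$ is irreducible at $v=1$, so $z$ acts on this summand by a scalar. The $n_j$th power of the scalar is $(-v^2)^{2N_j}$, and its value at $v=1$ is $1$. It is therefore $v^{2h_j}$. Thus
\[
\chi_{W_0}(z)=\prod_j(1-v^{2h_j})^{n_j},
\]
which is nonzero at $v=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
If $W_0$ is parabolic, then $S_0=wJw^{-1}$ for some $w\in W$ and some set $J$ of simple reflections of $W$. Conjugating the standard parabolic subalgebra by $T_w$ gives $\varphi$.

Conversely, suppose that $\varphi$ exists and that $W_0$ is not parabolic. Choose an irreducible factor $U$ of its parabolic closure such that $W_0\cap U\neq U$. After restricting $\varphi$ to the Hecke algebra of the direct factor $W_0\cap U$, we may assume that $W_0$ is a proper subgroup of $U$ of the same rank. After conjugating by some $T_w$, we may assume that $U$ is a standard parabolic subgroup.

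The algebra $\HH$ is free as a right $\HH_U$-module, so we can form the induced virtual character $\psi=\Ind\,\chi_U$. Its value on $a\in\HH$ is the sum of the values of $\chi_U$ on the diagonal entries of the matrix of $a$ over $\HH_U$. By Lemma~\ref{lem:coxeter-number}(1), $\psi$ vanishes at $v=\xi$.

Now specialize to $v=1$, and let $w\in W_0$. The value $\psi(w)$ is the sum of $\chi_U(x^{-1}wx)$ over the cosets $xU$ with $x^{-1}wx\in U$. Such a term is nonzero only if $V^w=x(V^U)$. Since $V^w\supseteq V^U$, this forces $x(V^U)=V^U$, that is, $x\in N_W(U)$. For $x\in N_W(U)$ the term is the determinant of $1-w$ on the span of the roots of $U$, which is $\chi_{W_0}(w)$. Hence
\begin{equation}\label{eq:characters}
\psi\circ\varphi=[N_W(U):U]\,\chi_{W_0}
\end{equation}
holds at $v=1$.

Both sides of~\eqref{eq:characters} are integer combinations of characters of $R$-free $\HH_0$-modules. Over $\C[[v-1]]$ the algebra $\HH_0$ is a product of matrix algebras, because $\C W_0$ is. Over that ring such modules are therefore determined by their specializations at $v=1$, and so~\eqref{eq:characters} holds identically in $v$. Setting $v=\xi$ contradicts Lemma~\ref{lem:coxeter-number}(2).
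\end{proof}

In particular, none of the non-parabolic splittings of Theorem~\ref{thm:main} descends to these Hecke algebras.

\end{document}
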